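\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\C{\mathbb C}
\def\m{\mathfrak m}
\def\O{\mathcal O}
\def\I{\mathcal I}
\def\ord{\operatorname{ord}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\begin{document}

\title[Finite images of germs]{Finite images of germs of complex varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov described the rigid germs of finite morphisms of smooth surfaces with $ADE$ branch curves in terms of Belyi pairs. A general finite germ is not rigid, but we show that its target is: a germ of a normal algebraic variety has only finitely many normal finite images of each degree, with no restriction on the dimension or on the singularities. A normal surface singularity has only finitely many finite images, of all degrees together, that are not weighted homogeneous. We also find all finite images of covers with $ADE$ branch curves, and show that no single branch curve germ accounts for all surface singularities defined over $\mathbb Q$.
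\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $(Y,o')$ be a germ of a normal complex space. A normal germ $(X,o)$ is called a {\it finite image} of $Y$ of degree $d$ if there is a finite surjective holomorphic map $F:(Y,o')\to(X,o)$ of degree $d$. Denote by $\I_d(Y)$ the set of isomorphism classes of such germs $X$, and put $\I(Y)=\bigcup_d\I_d(Y)$.

In \cite{K1} and \cite{K2}, Kulikov showed that a germ of a finite morphism of smooth surfaces is rigid if its branch curve has an $ADE$ singularity, and he described these germs by means of rational Belyi pairs. His description passes through a finite image of the smooth source, a cyclic quotient singularity. In fact every finite image of a smooth germ is a quotient singularity. This is due to Brieskorn \cite{Bri} for surfaces and was proved recently in all dimensions \cite{FQ}. In particular, $\I_d(Y)$ is finite if $Y$ is smooth.

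For singular $Y$ there is no such list, and the maps $F$ usually have moduli. The aim of this article is to show that their targets are nevertheless finite in number. The global model is the theorem of de Franchis and Severi that a curve dominates only finitely many curves of genus at least two, together with its extension to varieties of general type (\cite{Ma}, \cite{HM}).

A germ is called {\it algebraic} (resp., {\it defined over} a field ${\bf k}\subset\C$) if it is isomorphic to the germ of an algebraic variety at a point (resp., of a ${\bf k}$-variety at a ${\bf k}$-point). Isolated singularities, and so all normal surface germs, are algebraic \cite{A2}. In Section \ref{sec1} we prove

\begin{thm}\label{T1}
Let $Y$ be a normal algebraic germ. Then the set $\I_d(Y)$ is finite for each $d$.
\end{thm}

Here the dimension is arbitrary, the singularities of $Y$ and $X$ need not be isolated or Cohen--Macaulay, and nothing is assumed about the canonical classes. Neither $X$ nor $F$ is assumed to be algebraic. For $X$ this comes for free (Section \ref{sec2}).

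\begin{thm}\label{T2}
If a normal germ $Y$ is defined over an algebraically closed field ${\bf k}\subset\C$, then each finite image of $Y$ is algebraic and defined over ${\bf k}$.
\end{thm}

Some restriction on the degree is needed in Theorem \ref{T1}: a weighted homogeneous image $X$ of dimension at least two brings with it the infinitely many quotients $X/\mu_n$, $\mu_n\subset\C^*$. In Section \ref{sec3} we show that for surfaces the weighted homogeneous germs are the only exception.

\begin{thm}\label{T3}
Let $Y$ be a germ of a normal surface. Then all but finitely many germs in $\I(Y)$ are weighted homogeneous.
\end{thm}

Now fix, as in \cite{K2}, the branch curve instead of the source. For a normal surface germ $(V,o)$ and a curve germ $B\subset V$, possibly empty, denote by $\I(V,B)$ the union of the sets $\I(Y)$ over all finite normal covers $Y\to V$ unramified outside $B\cup\{o\}$. In dimension one, three branch points suffice for all curves over $\overline{\mathbb Q}$ \cite{Be}. Moreover, Buonerba \cite{Bu}, answering a question of Bogomolov and Tschinkel \cite{BT}, has shown that the unramified covers of a single projective curve dominate all of them. The analogues for surface germs are false.

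\begin{thm}\label{T4}
$(i)$ If $B\subset(\C^2,o)$ has an $ADE$ singularity, then each germ in $\I(\C^2,B)$ can be given by weighted homogeneous equations with coefficients in $\overline{\mathbb Q}$. For $B$ of type ${\bf D}_4$, all normal surface germs of this kind occur.

$(ii)$ For any pair $(V,B)$, the germ
$$X_n:\quad w^2=(v^4-u^{4n})(v^4-u^{4n+4})$$
does not belong to $\I(V,B)$ if $n$ is large enough.
\end{thm}

Theorem \ref{T4} is proved in Section \ref{sec4}.

The proof of Theorem \ref{T1} starts from a familiar idea: averaging over the fibres of $F$ carries vector fields along $F$ to vector fields on $X$ (compare the use of the trace splitting in \cite{HKP}). This shows that no jet of $X$ has moduli. The difficulty is to pass from jets to germs. Finite determinacy \cite{Hi} applies to isolated singularities only, and even these may converge to a non-isolated one, as $xy=z^2+w^i$ converges to $xy=z^2$. The main step, Proposition \ref{stab}, says that among the finite images of a fixed germ {\it every} singularity is finitely determined. To prove it, we average a derivation which differentiates with respect to the order of contact $i$. Such a derivation exists after passing to an ultraproduct, a tool used for approximation problems in \cite{BDLD}.

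The use of conjugates in Section \ref{sec2} follows \cite{GD}. The comparison of log canonical models in Section \ref{sec3} is in the spirit of Wahl's inequality for his characteristic number \cite{W}, and the quantity estimated in Section \ref{sec4} is a form of the angular distance studied in \cite{GR}.

We do not know whether Theorem \ref{T1} holds for non-algebraic $Y$, and the proof gives no bound for the number of images. Also, Theorem \ref{T4} concerns finite maps. It does not settle the question of \cite{Bra} whether Belyi's theorem has a birational analogue for surfaces.

\section{Preliminary results}

\subsection{Admissible ideals.}\label{adm}
Fix positive integers $d$, $r$ and a ring
$$S=\C[[y_1,\dots,y_p]]/(Q),$$
where $Q$ is a finite set of {\it polynomials}. Put $A=\C[[x_1,\dots,x_r]]$ and $\partial_j=\partial/\partial x_j$, and denote by $\m$ and $\m_S$ the maximal ideals of $A$ and $S$.

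\begin{df}
An ideal $J\subset A$ is {\rm admissible} if it is the kernel of a local homomorphism of $\C$-algebras $A\to S$ such that
\begin{itemize}
\item[$1)$] for each $k$ there is a monic polynomial $\chi_k\in A[y_k]$ of degree $d$, with lower coefficients in $\m$, which vanishes in $S$;
\item[$2)$] there is an $A$-linear map $\rho:S\to A/J$ with $\rho(1)=1$ and $\rho(\m_S)\subset\m/J$.
\end{itemize}
Two ideals are {\rm equivalent} if a $\C$-automorphism of $A$ takes one to the other.
\end{df}

An ideal equivalent to an admissible one is admissible.

\begin{lem}\label{images}
Let $S=\widehat{\O}_Y$ and $r=\dim_{\C}S/\m_S^{2pd}$. For each $X\in\I_d(Y)$ there is an admissible ideal $J$ such that $\widehat{\O}_X\simeq A/J$.
\end{lem}

\begin{proof}
For $h\in\O_Y$, the elementary symmetric functions of the values of $h$ on the general fibres of $F$ are bounded. They belong to $\O_X$, since $X$ is normal, and they vanish at $o$ if $h(o')=0$. This gives the polynomials $\chi_k$, and the mean value over the fibres gives $\rho$. Both pass to the completions $R=\widehat{\O}_X\subset S$. We have $\m_S^{pd}\subset\m_RS$, and $\m_R^2S\cap R=\m_R^2$ because of $\rho$. Hence $\dim R/\m_R^2\leq r$, so $R$ is a quotient of $A$.
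\end{proof}

Let $J$ be admissible, and let $A\to S$ send $x_j$ to $f_j(y)$. By Weierstrass division,
$$T:=A[y]/(\chi_1^2,\dots,\chi_p^2)=\C[[x,y]]/(\chi_1^2,\dots,\chi_p^2)$$
is a free $A$-module on the monomials of degree $<2d$ in each $y_k$. Let $g_j\in A[y]$ be the expression of $x_j-f_j(y)$ in this basis. Since $\chi_k^2\in(x,y)^2$, we have
\begin{equation}\label{pres}
S=T/(Q,g_1,\dots,g_r),\qquad g_j(0,0)=0,\qquad \det(\partial_jg_l)(0,0)\neq0.
\end{equation}
The size of this presentation does not depend on $J$.

\subsection{Ultraproducts and derivations.}
Fix a non-principal ultrafilter on $\mathbb N$. The words ``almost all $i$'' refer to it, and a superscript $\natural$ denotes an ultraproduct or an ultrapower. Thus a sequence of ideals $J_i\subset A$ gives an ideal $J^\natural\subset A^\natural$. The derivations $\partial_j$ act on $A^\natural$, and $I^\natural=IA^\natural$ for a fixed ideal $I$, since $I$ is finitely generated.

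\begin{lem}\label{aver}
Let $J_i$ be a sequence of admissible ideals, $W$ an $A^\natural$-module, and $D:A^\natural\to W$ any $\C$-linear derivation. Then there are $\xi_1,\dots,\xi_r\in W$ such that
\begin{equation}\label{star}
Dh-\sum_j(\partial_jh)\,\xi_j\in J^\natural W\qquad\text{for all }h\in J^\natural.
\end{equation}
If $D(\m^\natural)\subset\m W$, then the $\xi_j$ can be chosen in $\m W$.
\end{lem}

\begin{proof}
The polynomials $\chi_k$ and $g_l$ attached to $J_i$ have bounded degrees, so they define polynomials in $A^\natural[y]$, denoted by the same letters. By (\ref{pres}),
$$S^\natural=A^\natural[y]/(Q,\,g_1,\dots,g_r,\,\chi_1^2,\dots,\chi_p^2).$$
In this ring the $\chi_k$ vanish and the matrix $(\partial_jg_l)$ is invertible.

Put $W'=W\otimes_{A^\natural}S^\natural$ and extend $D$ to a derivation $D':A^\natural[y]\to W'$ by $D'y_k=0$. Define $\xi_j'\in W'$ by the equations $D'g_l=\sum_j(\partial_jg_l)\xi'_j$. The derivation $D'-\sum\xi_j'\partial_j$ kills the $g_l$ by construction, the $\chi_k^2$ because $\chi_kW'=0$, and the elements of $Q$ because they belong to $\C[y]$. Therefore it kills the ideal generated by these elements, and this ideal contains $J^\natural$. Applying ${\rm id}\otimes\rho^\natural:W'\to W/J^\natural W$, we obtain (\ref{star}).

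If $D(\m^\natural)\subset\m W$, then $D'g_l\in\m_SW'$, since $g_l(0,0)=0$. Hence $\xi'_j\in\m_SW'$, and it remains to use that $\rho(\m_S)\subset\m/J_i$.
\end{proof}

\begin{lem}\label{hahn}
Let $H$ be a valued field whose valuation ring contains a field $L$ of characteristic zero, and let $\varepsilon\neq0$ have positive valuation. After an extension of the valued field $H$, there is an $L$-linear derivation $D$ of $H$ such that
$$D(\mathfrak o)\subset\mathfrak n,\qquad D\varepsilon\notin\varepsilon\mathfrak n,$$
where $\mathfrak o$ is the valuation ring and $\mathfrak n$ its maximal ideal.
\end{lem}

\begin{proof}
Replace $H$ by a maximal immediate extension of its algebraic closure. This field is algebraically closed. So $L$ is contained in a coefficient field $\kappa\subset\mathfrak o$, and the valuation $v:H\setminus\{0\}\to\Gamma$ has a multiplicative section $\gamma\mapsto\tau^\gamma$. In residue characteristic zero the maximal immediate extension of $\kappa(\tau^\Gamma)$ is unique \cite{Ka}. Hence $H$ is the field of Hahn series $\kappa((\tau^\Gamma))$. Choose a homomorphism $\lambda:\Gamma\to\mathbb Q$ with $\lambda(v(\varepsilon))=1$, and put $D(\sum a_\gamma\tau^\gamma)=\sum\lambda(\gamma)a_\gamma\tau^\gamma$.
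\end{proof}

\subsection{Testing on thickened curves.}
The next lemma detects the order of an element of a module on finitely many non-reduced curves, with an additive error only.

\begin{lem}\label{test}
Let $\mathcal T\subset A^s$ be a submodule. There are an integer $c$ and finitely many ring homomorphisms $\varphi:A\to\Lambda$, where $\Lambda$ is a finite free algebra over a power series ring $\kappa[[t]]$ and $\varphi(\m)\subset t\Lambda$, with the following property. If $\gamma\in\m^MA^s$ and $\gamma\notin\mathcal T+\m^{M+1}A^s$, then for one of these homomorphisms
$$\varphi(\gamma)\notin\Lambda[t^{-1}]\,\varphi(\mathcal T)+t^{M+c}\Lambda^s.$$
\end{lem}

\begin{proof}
Consider the Noetherian ring $\mathcal B=A[t,\m t^{-1}]\subset A[t,t^{-1}]$ and the module
$$\mathcal C=\mathcal B^s/(\mathcal B^s\cap\mathcal T[t,t^{-1}]),$$
which has no $t$-torsion. The assumption on $\gamma$ says that $t^{-M}\gamma$ has non-zero class in $\mathcal C/t\mathcal C$. For an associated prime $\mathfrak q$ of $\mathcal C/t\mathcal C$, let $B$ be the completion of $\mathcal B_{\mathfrak q}$ and $C=\mathcal C\otimes B$. By primary decomposition there is $l$, independent of $\gamma$ and $M$, such that $t^{-M}\gamma\notin\mathfrak q^lC$ for one of these finitely many $\mathfrak q$.

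Fix $\mathfrak q$. Consider all one-dimensional quotients $\Lambda$ of $B$ in which $t$ is not a zero divisor. By Cohen's theorem, each of them is finite and free over some $\kappa[[t]]$, and the map $\varphi:A\to\Lambda$ takes $\m$ into $t\Lambda$. Let $C_\Lambda$ be the quotient of $C\otimes\Lambda$ by its $t$-torsion, that is,
$$C_\Lambda=\Lambda^s/(\Lambda^s\cap\Lambda[t^{-1}]\,\varphi(\mathcal T)).$$
Let $N(\Lambda,c)$ be the kernel of $C\to C_\Lambda/t^cC_\Lambda$.

The intersection of all the $N(\Lambda,c)$ is zero. Indeed, a non-zero element of $C$ is non-zero in $C[t^{-1}]$, hence also modulo a power of some maximal ideal of $B[t^{-1}]$. The image of $B$ modulo this power is one of the rings $\Lambda$, and the element is non-zero in $C_\Lambda$.

Since $B$ is complete, Chevalley's lemma shows that some finite intersection of the $N(\Lambda,c)$ lies in $\mathfrak q^lC$. (For each $l$ the images of the finite intersections in $C/\mathfrak q^lC$ have a least member. These least members form a surjective inverse system whose limit lies in every $N(\Lambda,c)$, so they are zero.) The rings $\Lambda$ in this finite intersection, taken for all $\mathfrak q$, and the largest of the numbers $c$ are as required.
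\end{proof}

\subsection{On surface singularities.}\label{surf}
Intersection numbers on normal surfaces are taken in the sense of Mumford. If $E=\bigcup E_j$ is the exceptional curve of a normal modification of a surface germ, denote by $E_j^*$ the $\mathbb Q$-divisor supported on $E$ with $E_j^*\cdot E_k=-\delta_{jk}$. All its coefficients are positive, and the coefficient of $E_j$ is $-(E_j^*)^2$.

We use the following standard facts (see \cite{KM}, Sections 3.8 and 4.1, and \cite{Ko}, Chapter 3). Let $(Z,E)$ be a log canonical pair, where $E$ is a reduced curve on a normal surface $Z$. At a point of $E$ the pair has one of three types:
\begin{itemize}
\item[$(a)$] $(\C^2,\{y=0\})/\mu_n$, $n\geq1$;
\item[$(b)$] $(\C^2,\{xy=0\})/\mu_n$, $n\geq1$;
\item[$(c)$] the quotient of a pair of type $(b)$ by an involution exchanging the branches.
\end{itemize}
All the groups act freely outside the origin, and $\mu_n$ acts diagonally. If $E_j$ is a compact component of $E$ of geometric genus $g$, then
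\begin{equation}\label{adj}
\chi(E_j):=(K_Z+E)\cdot E_j=2g-2+\sum_p\Big(1-\frac1{n_p}\Big).
\end{equation}
Here $p$ runs over the normalization of $E_j$, and $n_p=n$ for type $(a)$, $n_p=\infty$ otherwise. If this number is positive, it is at least $1/42$.

Any pair $(Z,E)$ with $Z$ normal and $E$ reduced, possibly empty, has a unique {\it log canonical model}. This is a normal modification $Z^c\to Z$ such that $(Z^c,E^c)$ is log canonical and $\chi>0$ on each exceptional curve, where $E^c$ is the union of the proper transform of $E$ and all exceptional curves.

A log canonical surface germ is a quotient singularity, a simple elliptic singularity, a cusp, or a quotient of one of the last two by a cyclic group acting freely outside the singular point. For a cusp this group has order two.

\begin{lem}\label{euler}
Let $X$ be a normal surface germ.

$(i)$ Let $v$ be a positive integer multiple of the order of vanishing along an exceptional curve over $X$. If there is a derivation $\delta$ of $\O_X$ with $v(\delta h-v(h)h)>v(h)$ for all $h\neq0$, then $X$ is weighted homogeneous.

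$(ii)$ Let $X$ be a finite image of a weighted homogeneous germ $Y$. If the weight valuation $v$ of $Y$ is the only extension of its restriction to $X$, then $X$ is weighted homogeneous.
\end{lem}

\begin{proof}
$(i)$ The ideals $\{v\geq j\}$, $j\geq1$, lie in $\m_X^2$ for large $j$. They induce a filtration of $\m_X/\m_X^2$, and $\delta$ acts on its $j$-th quotient as multiplication by $j$. Extend $\delta$ to a minimal ambient space of $X$. Its linear part has positive integer eigenvalues. By the Poincar\'e--Dulac theorem, in suitable holomorphic coordinates the semisimple part of $\delta$ is $\sum w_jx_j\partial_j$ with positive integers $w_j$. The semisimple part preserves each ideal preserved by $\delta$, so the ideal of $X$ is weighted homogeneous.

$(ii)$ The Euler field $\theta$ of $Y$ satisfies $v(\theta h-v(h)h)>v(h)$. By the uniqueness assumption, all conjugates of an element of $\O_Y$ over $\O_X$ have the same valuation. So the mean value $\rho$ does not decrease $v$, and $(i)$ applies to $\delta=\rho\circ\theta$.
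\end{proof}

Quotient and simple elliptic singularities are weighted homogeneous, and so are the quotients of the latter, by Lemma \ref{euler}$(ii)$. Thus a log canonical surface germ which is not weighted homogeneous is a cusp or the quotient of a cusp by an involution.

\section{Proof of Theorem \ref{T1}}\label{sec1}

We keep the notation of Subsection \ref{adm}. Analytic germs with isomorphic completions are isomorphic \cite{A1}. So, by Lemma \ref{images}, it suffices to show that the admissible ideals form finitely many equivalence classes.

\subsection{Jets of admissible ideals.}

\begin{prop}\label{jets}
For each $l\geq2$, the images of the admissible ideals in $A/\m^l$ form finitely many orbits of the group $G={\rm Aut}(A/\m^l)$.
\end{prop}

\begin{proof}
Otherwise there are admissible ideals $J_i$ whose images $z_i$ have the same dimension and lie in pairwise distinct orbits. Regard the $z_i$ as points of a Grassmannian. Their ultraproduct $z$ is a point over the field $K=\C^\natural$, namely the subspace $J^\natural W$ of
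$$W=A^\natural/\m^lA^\natural=K[x]/(x)^l.$$
Let $Z$ be the irreducible $\C$-subvariety of the Grassmannian with generic point $z$.

Since derivations extend along field extensions in characteristic zero, each tangent vector to $Z$ at $z$ comes from a $\C$-linear derivation $D$ of $K$. As an element of ${\rm Hom}_K(z,W/z)$, this vector is $h\mapsto Dh$, where $D$ acts on the coefficients. By Lemma \ref{aver} it equals $h\mapsto\sum\xi_j\partial_jh$ with $\xi_j\in\m W$. These vector fields form the Lie algebra of $G$. So $T_zZ$ is contained in the tangent space to the orbit of $z$.

It follows that the generic rank of the map $G\times Z\to\overline{GZ}$ equals the dimension of the orbit of a general point $z_0\in Z(\C)$. As $G$ is connected, $\overline{GZ}$ is irreducible and $Gz_0$ is open in it. Then $z$ is a $K$-point of $Gz_0$. Hence $z_i\in Gz_0$ for almost all $i$, a contradiction.
\end{proof}

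\subsection{Finite determinacy.}

\begin{prop}\label{stab}
For each ideal $I\subset A$ there is $M_0$ such that every admissible ideal $J$ with $J+\m^{M_0}=I+\m^{M_0}$ is equivalent to $I$.
\end{prop}

Let $P_1,\dots,P_{s-1}$ generate $I$. Put $P=(P_1,\dots,P_{s-1},0)\in A^s$ and
$$\mathcal T=IA^s+\sum_jA\,\partial_jP\subset A^s.$$
The last component of $P$ will take care of the elements of $J$ that do not come from $I$.

\begin{lem}\label{key}
There is $M_1$ with the following property. Let $M\geq M_1$, let $J$ be admissible with $J\subset I+\m^M$, and let $\gamma\in\m^MA^s$ satisfy $P+\gamma\in JA^s$. Then $\gamma\in\mathcal T+\m^{M+1}A^s$.
\end{lem}

\begin{proof}
Assume that there are counterexamples $(M_i,J_i,\gamma_i)$ with $M_i\to\infty$. After passing to a subsequence, one homomorphism $\varphi:A\to\Lambda$ of Lemma \ref{test} serves for all $\gamma_i$. Put
$$L=\kappa((t)),\qquad\Lambda_L=\Lambda[t^{-1}],\qquad\mathcal U=\Lambda_L\,\varphi(\mathcal T)\subset\Lambda_L^s.$$
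The $\kappa[[t]]$-module $\Lambda^s/(\Lambda^s\cap\mathcal U)$ is free of finite rank. Taking one of its coordinates, and passing to a subsequence again, we get an $L$-linear form $\ell:\Lambda_L^s\to L$ such that
$$\ell(\mathcal U)=0,\qquad M_i\leq\ord_t\ell(\varphi(\gamma_i))<M_i+c.$$

Give the field $L^\natural$ the valuation ring $\kappa[[t]]^\natural[t^{-1}]$. This ring contains $L$, and its units are represented by the sequences of bounded order. The sequence $\ell(\varphi(\gamma_i))$ defines an element $\varepsilon\neq0$ of positive valuation, and the sequences $t^{M_i}$ and $t^{M_i-1}$ differ from $\varepsilon$ by units. Let $H\supset L^\natural$, $\mathfrak o$, $\mathfrak n$ and $D$ be given by Lemma \ref{hahn}.

Since $\Lambda$ is finite and free over $\kappa[[t]]$, the ultrapower of $\varphi$ gives a homomorphism $\varphi:A^\natural\to\Lambda_L\otimes_L\mathfrak o$. It makes $W=\Lambda_L\otimes_L\mathfrak n$ an $A^\natural$-module. Let $D$ act on the second factor. Then $D\circ\varphi:A^\natural\to W$ is a derivation vanishing on $A$. Put $\gamma=(\gamma_i)$ and apply Lemma \ref{aver} to the components of $P+\gamma$. We obtain $\xi_j\in W$ such that
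\begin{equation}\label{ode}
D\varphi(\gamma)\in\sum_j\xi_j\,\varphi(\partial_jP)+\sum_j\xi_j\,\varphi(\partial_j\gamma)+J^\natural W^s.
\end{equation}
The first sum lies in $\mathcal U\otimes\mathfrak n$. The second lies in $\varepsilon W^s$, since $\partial_j\gamma_i\in\m^{M_i-1}A^s$. Finally $J_i\subset I+\m^{M_i}$, so
$$J^\natural W^s\subset IW^s+\varepsilon W^s\subset\mathcal U\otimes\mathfrak n+\varepsilon W^s.$$
Now apply $\ell\otimes{\rm id}$ to (\ref{ode}). It commutes with $D$, kills $\mathcal U\otimes\mathfrak n$, and takes $\varphi(\gamma)$ to $\varepsilon$. We get $D\varepsilon\in\varepsilon\mathfrak n$, contrary to the choice of $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
By the Artin--Rees lemma there is $b$ such that $\mathcal T\cap\m^MA^s\subset\m^{M-b}\mathcal T$ for $M\geq b$. Put $M_0=\max(M_1,2b+2)$. Let $J$ be admissible and $J+\m^M=I+\m^M$ with $M\geq M_0$. Choose $\gamma\in\m^MA^s$ with $P+\gamma\in JA^s$.

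The last component of $\gamma$ can be any element of $J\cap\m^M$, while the last components of the elements of $\mathcal T$ lie in $I$. So Lemma \ref{key} gives
\begin{equation}\label{extra}
J\cap\m^M\subset I+\m^{M+1}.
\end{equation}
It also gives $\gamma\equiv\sum\eta_j\partial_jP+\Theta P$ modulo $\m^{M+1}$, where the $\eta_j$ and the entries of the matrix $\Theta$ lie in $\m^{M-b}$. Let $\psi$ be the automorphism $x_j\mapsto x_j-\eta_j$. By Taylor's formula,
\begin{equation}\label{taylor}
\psi(P+\gamma)\equiv(1+\Theta)P\pmod{\m^{M+1}}.
\end{equation}
Hence $I\subset\psi(J)+\m^{M+1}$. Conversely, $J$ is generated by the components of $P+\gamma$ together with $J\cap\m^M$, and $\psi$ acts trivially on $\m^M/\m^{M+1}$. So (\ref{extra}) and (\ref{taylor}) give $\psi(J)\subset I+\m^{M+1}$.

Thus the admissible ideal $\psi(J)$ agrees with $I$ modulo $\m^{M+1}$, and the step can be repeated. Since $\psi$ is the identity modulo $\m^{M-b}$, the compositions converge to an automorphism taking $J$ to $I$.
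\end{proof}

\subsection{End of the proof.}\label{end}
Assume that $J_i$, $i\in\mathbb N$, are pairwise inequivalent admissible ideals. By Proposition \ref{jets} and induction on $l$, there are infinite sets $N_2\supset N_3\supset\dots$ and ideals $I_l\supset\m^l$ such that $I_{l+1}+\m^l=I_l$, and $J_i+\m^l$ is equivalent to $I_l$ for all $i\in N_l$. Put $I=\bigcap I_l$. Since $A$ is complete, $I+\m^l=I_l$. By Proposition \ref{stab}, for large $l$ all the $J_i$ with $i\in N_l$ are equivalent to $I$. This contradiction proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}\label{sec2}

Write $\widehat{\O}_Y=S$ with $Q\subset{\bf k}[y]$, and $\widehat{\O}_X=A/J$ with $J=(P_1,\dots,P_s)$ admissible. We first express admissibility by equations. The unknowns, all in $A$, are the $P_a$, the coefficients of polynomials $\chi_k$ and $g_j$ as in Subsection \ref{adm}, and the values on the monomial basis of an $A$-linear map $\widetilde\rho:T\to A$ with $\widetilde\rho(1)=1$. We require that
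\begin{equation}\label{sys}
\chi_k,\ P_a\in(Q,g)T,\qquad\widetilde\rho\big((Q,g)T\big)\subset(P_1,\dots,P_s).
\end{equation}
After adding unknowns for the coefficients of these inclusions, (\ref{sys}) becomes a finite system of polynomial equations over ${\bf k}$. At the origin we require that the lower coefficients of the $\chi_k$, the $g_j$, and the values of $\widetilde\rho$ on the non-constant basis monomials vanish, and that $\det(\partial_jg_l)$ does not.

The ideal $J$ gives a solution. Conversely, for any solution, Nakayama's lemma shows that $\chi_k\in(Q,g)$ in $\C[[x,y]]$. So $T/(Q,g)\simeq S$ by the implicit function theorem. The map $\widetilde\rho$ induces $\rho:S\to A/(P)$ with $\rho(1)=1$. Therefore $(P)$ is the kernel of $A\to S$, and it is admissible.

By Artin's theorem \cite{A2}, our solution can be approximated to any order by a solution in regular functions on an \'etale neighbourhood of $0\in\mathbb A^r$. By Proposition \ref{stab} with $I=J$, the resulting ideal is equivalent to $J$. Hence $X$ is algebraic.

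The \'etale neighbourhood and the new solution are defined over a finitely generated ${\bf k}$-algebra. So they extend to a family of solutions over an irreducible ${\bf k}$-variety $Z$, in which they correspond to a point $z_0\in Z(\C)$ generic over ${\bf k}$. Each $z\in Z(\C)$ gives an admissible ideal $J_z$.

By Subsection \ref{end} and Proposition \ref{stab}, the $J_z$ form finitely many equivalence classes, and these are distinguished modulo a fixed power of $\m$. So they divide $Z(\C)$ into finitely many constructible sets, exactly one of which, $Z_1$, is dense. The group ${\rm Aut}(\C/{\bf k})$ permutes these sets and therefore preserves $Z_1$. The orbit of $z_0$ is Zariski dense, so $z_0\in Z_1$. Since $Z_1$ also contains a ${\bf k}$-point, $X$ is defined over ${\bf k}$. \qed

\section{Proof of Theorem \ref{T3}}\label{sec3}

Let $F:Y\to X$ be a finite surjective map of normal surface germs, where $X$ is not weighted homogeneous. If $X$ is not log canonical, we will bound $\deg F$ in terms of $Y$, which suffices by Theorem \ref{T1}. The log canonical case is treated in Subsection \ref{cusp}.

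\subsection{Comparison of log canonical models.}\label{comp}
Assume that $X$ is not log canonical. Then the exceptional curve $E=\bigcup E_j$ of $X^c\to X$ is not empty. Let $Y'$ be the normalization of the main component of $Y\times_XX^c$. The map $h:Y'\to X^c$ is finite, and $E'=h^{-1}(E)=\bigcup E'_i$ is the exceptional curve of $Y'\to Y$. Denote by $d_i$ the degree of $E'_i$ over its image, and by $e_i$ the ramification index of $h$ along $E'_i$.

\begin{lem}\label{typea}
If $(Y',E')$ has type $(a)$ at a point $q$, then $(X^c,E)$ has type $(a)$ at $p=h(q)$, and $n_p$ divides $m_qn_q$, where $m_q$ is the ramification index of $E'\to E$ at $q$.
\end{lem}

\begin{proof}
Since a punctured ball is simply connected, the finite map $(\C^2,0)\to(Y',q)\to(X^c,p)$ lifts to the smooth cover of $(X^c,p)$ described in Subsection \ref{surf}. The preimage of $E$ in this cover is the image of $\{y=0\}$, so it is irreducible. Hence $p$ has type $(a)$. The map $\{y=0\}\to E$ has degree $m_qn_q$ and factors through a map of degree $n_p$.
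\end{proof}

\begin{lem}\label{model}
The log canonical model of $(Y',E')$ is $Y^c$. If $h(E'_i)=E_j$, then $\chi(E'_i)\geq d_i\chi(E_j)$, where the left side is computed on $Y^c$.
\end{lem}

\begin{proof}
Let $Z$ be the log canonical model of $(Y',E')$, and compute the numbers $n_q$ for the points $q$ of $E'_i$ on $Z$. If $n_q<\infty$, then no curve contracted in $Y'$ passes through $q$. So $Z\to Y'$ is an isomorphism near $q$, and Lemma \ref{typea} applies. Thus $1/n_q\leq m_q/n_{h(q)}$ for all $q$. By (\ref{adj}) and the Hurwitz formula,
$$\chi(E'_i)\geq2g(E'_i)-2+\sum_q\Big(1-\frac{m_q}{n_{h(q)}}\Big)=d_i\chi(E_j)>0.$$
So $\chi$ is positive on all exceptional curves of $Z\to Y$, and $Z=Y^c$ by uniqueness.
\end{proof}

Consequently $Y'$ is obtained from $Y^c$ by contracting some curves, and there are finitely many possibilities for it. The numbers $\chi(E_j)$ are bounded, and so are the $d_i$, since $\chi(E_j)\geq1/42$. By the projection formula,
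$$\Delta_j:=h^*E_j^*=\sum_{h(E'_i)=E_j}d_iE_i'^*.$$
So $\Delta_j$ belongs to a finite set of divisors with positive coefficients. Put $a_j=-(E_j^*)^2$. Then $-\Delta_j^2=a_j\deg F$, and a curve $E'_i$ over $E_j$ has coefficient $e_ia_j$ in $\Delta_j$. Hence there is $c>0$, depending only on $Y$, such that
\begin{equation}\label{large}
e_i\geq c\deg F,\qquad 1/a_j\geq c\deg F\qquad\text{for all } i,j.
\end{equation}

\subsection{Case when $(X^c,E)$ has a point of type $(b)$ or $(c)$.}
Let $p$ be such a point and $h(q)=p$. By Lemma \ref{typea}, $q$ is not of type $(a)$. So there are finitely many possibilities for the germ $(Y',E',q)$.

For type $(b)$, the two branches $C_1$, $C_2$ of $E$ at $p$ satisfy $(C_1\cdot C_2)_p=1/n\leq1$. Let $\alpha>0$ be the least intersection number of two distinct branches of $E'$ at $q$. By (\ref{large}),
$$\deg F\geq(h^*C_1\cdot h^*C_2)_q\geq\alpha\,(c\deg F)^2,$$
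and $\deg F$ is bounded.

For type $(c)$, pass to the double cover of type $(b)$, and replace $(Y',q)$ by a component of the normalized fibre product. This is a cover of $(Y',q)$ of degree at most two, unramified outside $q$, and there are finitely many such covers. The indices $e_i$ do not change and the local degree does not increase, so the same estimate applies.

\subsection{Case when all points of $(X^c,E)$ have type $(a)$.}
Now $E$ is smooth and irreducible, and $-E^2\geq c\deg F$ by (\ref{large}). Since $\chi=\chi(E)$ is bounded, it suffices to show that $-E^2\leq4\chi+4$. Assume the contrary.

Let $g$ be the genus of $E$ and $\nu$ the number of singular points of $X^c$. By (\ref{adj}), $2g-2\leq\chi$ and $\nu\leq2\chi+4$. For $j\geq0$, let $\Theta_j$ be the coherent sheaf on $X^c$ whose sections in each chart $(\C^2,\{y=0\})/\mu_n$ are the invariant vector fields of the form
$$y^j\big(a(x,y)\,\partial_x+b(x,y)\,y\partial_y\big).$$
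The charts make $E$ an orbifold curve, with tangent bundle $T_E$ of degree $-\chi$ and normal bundle $N$ of degree $E^2$. The sheaf $\Theta_j/\Theta_{j+1}$ is an extension of the sheaves of invariant sections of $T_E\otimes N^{-j}$ and $N^{-j}$. For $j\geq1$ these are line bundles on $E$ of degree at least $-E^2-\chi-\nu>2g-2$. So $H^1(\Theta_j/\Theta_{j+1})=0$ for $j\geq1$, and by the theorem on formal functions the first higher direct image of $\Theta_1$ on $X$ vanishes.

The local fields $y\partial_y$ define a global section of $\Theta_0/\Theta_1$. It therefore lifts to a vector field near $E$, which gives a derivation $\delta$ of $\O_X$. This derivation satisfies the condition of Lemma \ref{euler}$(i)$ with $v=\ord_E$. So $X$ is weighted homogeneous, a contradiction.

\subsection{Case of cusps and their quotients.}\label{cusp}
Let $X$ be a cusp. Recall its toric description (\cite{Hz}; \cite{O}, Section 4.1). There are a lattice $N\simeq\mathbb Z^2$, an element $\tau\in SL(N)$ with eigenvalues $\lambda>1>\lambda^{-1}$, and an open cone $\mathcal K\subset N_{\mathbb R}$ spanned by eigenvectors, which determine $X$. A $\tau$-invariant regular subdivision of $\mathcal K$ gives a toric surface, and a resolution of $X$ has the form $\widetilde X=U/\langle\tau\rangle$, where $U$ is a neighbourhood of the toric boundary. We take the subdivision so fine that the exceptional curves of $\widetilde X$ are smooth. There are finitely many conjugacy classes of hyperbolic elements of given trace in $SL_2(\mathbb Z)$, so it suffices to bound $\lambda$.

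Fix a resolution $\widetilde Y$ of $Y$ with simple normal crossings, and let $\Gamma$ be its dual graph. The map $\widetilde Y\dashrightarrow\widetilde X$ becomes holomorphic after blowing up points. So $U\to\widetilde X$ induces an unramified $\mathbb Z$-cover $\widehat Y\to\widetilde Y$. It is trivial over each exceptional curve, since such a curve is mapped into a smooth rational curve. It is not trivial globally, since $F_*\pi_1(Y\setminus o')$ has finite index in $\pi_1(X\setminus o)$. Hence some simple cycle of $\Gamma$ lifts to a chain of compact curves joining a curve $C_0\subset\widehat Y$ to $\tau^kC_0$, $k\geq1$. In particular, $\Gamma$ is not a tree.

The characters of the torus pull back to meromorphic functions on $\widehat Y$ whose zeros and poles lie on the compact curves. Their orders along such a curve $C$ define a vector $n(C)\in N$. It lies in $\mathcal K$, since $C$ is mapped into the toric boundary, and $n(\tau C)=\tau n(C)$. A principal divisor has degree zero on $C$, so
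$$-C^2\,n(C)=\sum_{C'\neq C}(C\cdot C')\,n(C').$$
Let $\ell$ be a linear form which is positive on $\mathcal K$ and satisfies $\ell\circ\tau=\lambda\ell$. Then $\ell(n(C'))\leq-C^2\,\ell(n(C))$ whenever $C'$ meets $C$. Multiplying these inequalities along the chain, we obtain
$$\lambda\leq\lambda^k\leq\prod_{C\in\Gamma}(-C^2).$$
Thus $\I(Y)$ contains finitely many cusps.

Finally, let $X$ be the quotient of a cusp $X_1$ by an involution acting freely outside the singular point. Then $X_1$ is a finite image of $Y$ or of one of the finitely many double covers of $Y$ unramified outside $o'$. So there are finitely many possibilities for $X_1$, and each $\I_2(X_1)$ is finite by Theorem \ref{T1}. This proves Theorem \ref{T3}. \qed

\section{Proof of Theorem \ref{T4}}\label{sec4}

\subsection{Case of $ADE$ branch curves.}
Choose a weighted homogeneous equation of $B$ over $\mathbb Q$. The local and global complements of $B$ have the same fundamental group. So a cover $Y$ branched in $B$ is the germ of a finite cover of the whole plane. This cover is defined over $\overline{\mathbb Q}$, and a power of the $\C^*$-action lifts to it. Thus $Y$ is weighted homogeneous. Let $X\in\I(Y)$.

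We claim that $X$ is weighted homogeneous. The covers of $Y$ unramified outside $o'$ are weighted homogeneous, so their resolution graphs are trees. By Subsection \ref{cusp}, $X$ is neither a cusp nor the quotient of a cusp by an involution as above. It remains to consider $X$ not log canonical. The weighted blowup of $Y$ has one exceptional curve, all of whose points have type $(a)$, and $Y^c$ is either this blowup or $Y$. By Lemma \ref{model}, this curve is the whole of $E'$. So Lemma \ref{euler}$(ii)$ applies.

By Theorem \ref{T2}, $X$ is defined over $\overline{\mathbb Q}$. The linear parts of the derivations preserving $\m_X$ form a subspace of ${\rm End}(\m_X/\m_X^2)$ defined over $\overline{\mathbb Q}$. It contains an element with positive integer eigenvalues, and hence an element over $\overline{\mathbb Q}$ with the same characteristic polynomial. The semisimple part of a corresponding derivation, taken over $\overline{\mathbb Q}$, gives weighted homogeneous equations with algebraic coefficients.

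Conversely, let $X$ be given by such equations. Two homogeneous functions over $\overline{\mathbb Q}$ of equal degree, with $o$ as their only common zero, define a finite map $X\to\C^2$ branched in lines with algebraic slopes. By \cite{Be} there is a rational Belyi function $(h_1:h_2)$ sending these slopes into $\{0,1,\infty\}$. The map $(h_1,h_2):\C^2\to\C^2$ is finite and unramified outside the curve $uv(u-v)=0$ (\cite{K2}, Section 3). The same is then true of the composition $X\to\C^2$. This proves $(i)$.

\subsection{Case of arbitrary branch curves.}
Fix a resolution $\widetilde V$ of $(V,B)$ with simple normal crossings and with non-empty exceptional curve $\bigcup E_j$. Write $\sum E_j^*=\sum a_jE_j$ and put
$$c=\min_j\frac1{-a_jE_j^2}>0.$$
Let $Y\to V$ be a cover branched in $B$, and $\widetilde Y$ the normalization of $\widetilde V$ in $Y$. The surface $\widetilde Y$ has only cyclic quotient singularities, and distinct curves over the same $E_j$ are disjoint. So a curve $E'_i$ over $E_j$, of degree $d_i$ and ramification index $e_i$, satisfies $E_i'^2=d_iE_j^2/e_i$.

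Let $M=(-E'_i\cdot E'_k)$, and let $M_0$ be the diagonal part of this matrix. We claim that, as quadratic forms,
\begin{equation}\label{gap}
cM_0\leq M\leq2M_0.
\end{equation}
The pull-back of $\sum a_jE_j$ has coefficients $b_i=e_ia_j$, and $(Mb)_i=d_i\geq cb_iM_{ii}$. The first inequality follows from the identity
$$z^tMz=\sum_i\frac{(Mb)_i}{b_i}z_i^2+\sum_{i<k}(E'_i\cdot E'_k)\,b_ib_k\Big(\frac{z_i}{b_i}-\frac{z_k}{b_k}\Big)^2.$$
The second holds because $z^t(2M_0-M)z\geq|z|^tM|z|\geq0$, where $|z|=(|z_i|)$.

By (\ref{gap}), $\frac12M_0^{-1}\leq M^{-1}\leq\frac1cM_0^{-1}$. The matrix $M^{-1}$ is $(-E_i'^*\cdot E_k'^*)$. Therefore, if $\Delta_1$ and $\Delta_2$ are linear combinations of two disjoint sets of divisors $E_i'^*$, then
\begin{equation}\label{angle}
-(\Delta_1-\Delta_2)^2\geq-\frac c2\,(\Delta_1+\Delta_2)^2.
\end{equation}
Note that $c$ does not depend on $Y$.

Now assume that $X_n\in\I(Y)$, and consider the composition $Y\to X_n\to\C^2$ with the projection to the plane $(u,v)$. Blow up this plane $n+1$ times along the curve $v=0$. The last two exceptional curves $C_1$, $C_2$ correspond to the weights $(1,n)$ and $(1,n+1)$, and
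$$-(C_1^*)^2=-C_1^*\cdot C_2^*=n,\qquad-(C_2^*)^2=n+1.$$
The double cover $X_n$ induces on $C_1$ and $C_2$ the covers $w^2=z^4(z^4-1)$ and $w^2=1-z^4$, which have genus one. So all curves over $Y$ that dominate $C_1$ or $C_2$ have positive genus. They are among the $E'_i$, since the singularities of $\widetilde Y$ are rational.

By the projection formula, on a common resolution the pull-backs of $C_1^*$ and $C_2^*$ are therefore the pull-backs of divisors $\Delta_1$, $\Delta_2$ as in (\ref{angle}). Pulling back from the plane multiplies all intersection numbers by the degree. Since $-(C_1^*-C_2^*)^2=1$ and $-(C_1^*+C_2^*)^2=4n+1$, we obtain $4n+1\leq2/c$. This proves $(ii)$. \qed

\end{document}
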